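\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\KL}[2]{\mathsf{KL}\big(#1\,\|\,#2\big)}
\newcommand{\Gap}{\texttt{QRE-Gap}_\tau}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ps}{\pi^\star}
\newcommand{\bpi}{\overline{\pi}}
\newcommand{\bareta}{\overline{\eta}}
\newcommand{\ds}[1]{\Sigma_T\big[#1\big]}
\allowdisplaybreaks

\title{A Short Analysis of Asynchronous Gradient Play\\ in Zero-Sum Polymatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Players who learn from delayed payoffs can still reach equilibrium. Ao, Cen and Chi showed this for entropy-regularized optimistic multiplicative weights update (OMWU) in zero-sum polymatrix games, with separate analyses for undelayed, randomly delayed, constantly delayed and permuted feedback. In this paper, we derive all four convergence guarantees from a single inequality, whose proof takes a few lines. The inequality compares the play with a reference sequence of our choice, so each delay model only requires choosing that sequence. We keep the original learning rates and match or improve the original bounds. The one exception is an additive term for constant delays, which we show must depend on the number of players. For permuted bounded delays, the same argument yields linear last-iterate convergence, which was left open, and lowers the iteration complexity of finding an $\epsilon$-Nash equilibrium from $\widetilde{\mathcal O}(\epsilon^{-3})$ to $\widetilde{\mathcal O}(\epsilon^{-1})$.
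\end{abstract}

\noindent\textbf{Keywords:} zero-sum polymatrix game, OMWU, delayed feedback, last-iterate convergence, virtual iterates

\section{Introduction}

Gradient play lets the agents in a game look for an equilibrium using only their own payoffs. In a large network these payoffs tend to arrive late and out of order. This is a particular concern in zero-sum games, where fast convergence rests on a cancellation among payoffs that were generated in the same round.

\citet{ao2023} studied this problem for entropy-regularized OMWU in zero-sum polymatrix games. Their main result is convergence to the quantal response equilibrium (QRE) under four feedback models, stated as their Theorems 1, 2, 5 and 6.\footnote{Theorem and lemma numbers for that paper refer to its November 2022 arXiv version.} The four proofs are carried out separately and rest on ten lemmas. They involve nested sums over the delay window, burn-in estimates and, for permuted feedback, compositions of different players' arrival times. In the permuted case they give only an averaged rate.

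In this work, we show that most of this machinery can be dropped. In logarithmic coordinates the algorithm is a linear recursion. Consider a reference sequence that follows the same recursion but receives every payoff in the round in which it is generated. The zero-sum cancellation is then exact in every round, whatever the players actually do. It remains to see that the play stays close to the reference, and one discounted sum takes care of that.

\subsection{Our contributions}

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
\toprule
Learning rate & Delay & Result & $\epsilon$-QRE & $\epsilon$-NE\\
\midrule
single-timescale & none & Theorem~\ref{thm:none} & $c\tau^{-1}\log\epsilon^{-1}$ & $c\epsilon^{-1}$\\
 & random, bounded & Theorem~\ref{thm:random} & $c^2m^2\tau^{-2}\log\epsilon^{-1}$ & $c^2m^2\epsilon^{-2}$\\
\midrule
two-timescale & constant & Theorem~\ref{thm:fixed} & $cm^2\tau^{-1}\log\epsilon^{-1}$ & $cm^2\epsilon^{-1}$\\
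 & permuted & \citet{ao2023} & $nc^3m^{5/2}\tau^{-2}\epsilon^{-1}$ & $nc^3m^{5/2}\epsilon^{-3}$\\
 & permuted & Theorem~\ref{thm:perm} & $cm^{5/2}\tau^{-1}\log\epsilon^{-1}$ & $cm^{5/2}\epsilon^{-1}$\\
\bottomrule
\end{tabular}
\caption{Iteration complexities of OMWU for $\tau\le c$, up to logarithmic factors. Here $n$ is the number of players, $c$ is the maximal degree times the maximal absolute payoff entry, and $m-1$ is the maximal delay. The first three rows agree with \citet{ao2023}.}
\label{tab}
\end{table}

Table~\ref{tab} lists the resulting complexities.
\begin{itemize}
\item \emph{One inequality for four theorems.} Every convergence guarantee follows from Lemma~\ref{lem:key}. Without delays the deduction takes one paragraph, and a constant delay adds only a shift of the time index. The bounds on the extrapolated iterate and on the QRE gap come out of the same inequality, with no second pass through the recursion. From the literature we use only the inequalities of Pinsker and Hoeffding and the existence of a QRE.
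\item \emph{Last-iterate convergence under permuted delays.} Two-timescale OMWU converges linearly under arbitrary permuted bounded delays, with the learning rate of \citet{ao2023}. This answers, in their model, the second question in their conclusion. Their averaged bounds follow as a corollary.
\item \emph{A correction for constant delays.} The additive term in their Theorem~5 omits a factor $n$, and the statement fails for large $n$. We give a counterexample and prove the corrected bound (Remark~\ref{rem:fix}).
\end{itemize}
We do not revisit the supplementary regret bounds of that paper (its Theorems 3 and 4).

\subsection{Further related works}

\paragraph{Optimistic learning in games.}
Paying for prediction errors with the movement of the iterates is the mechanism of \citet{rakhlin2013} and \citet{syrgkanis2015}. \citet{cen2021} proved linear convergence of regularized OMWU for two players, and \citet{kotsalis2022} and \citet{jiang2022} obtained linear rates for optimistic methods in Bregman geometries. Without delays, Lemma~\ref{lem:key} is a condensed form of these arguments. Its advantage is that it does not depend on how the play is generated.

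\paragraph{Learning with delays.}
\citet{flaspohler2021} and \citet{hsieh2022} relate delay to optimism. Closest to our treatment of constant delays, \citet{fujimoto2025} compare the play with the undelayed cumulative payoff, and obtain constant social regret and asymptotic convergence in unregularized games. \citet{fujimoto2026} prove linear rates for unconstrained bilinear games with a fixed delay. \citet{zhuang2026} and \citet{esposito2026} obtain optimal regret with different algorithms. We are not aware of an earlier last-iterate rate for OMWU under permuted delays.

\paragraph{Asynchronous optimization.}
Our reference sequence is a virtual iterate in the sense of \citet{mania2017}, \citet{stich2020} and \citet{mishchenko2022}, adapted here to the decay caused by regularization. Closing an estimate in exponentially weighted norms is the small-gain technique; see, e.g., \citet{nedic2017}. Two steps are adapted from \citet{ao2023}: the second-moment estimate for random delays, and the view of a short step as an interpolation toward a longer one.

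\subsection{Notation and paper organization}
For a vector $x=(x_1,\dots,x_n)$ with one block per player, let $\|x\|^2=\sum_i\|x_i\|_1^2$ and $\|x\|_*^2=\sum_i\|x_i\|_\infty^2$. These norms are dual to each other. A \emph{profile} is such a vector whose blocks are probability distributions, and $\KL{p}{q}=\sum_i\KL{p_i}{q_i}$. Powers and exponentials act entrywise. Section~\ref{sec:prelim} describes the game. Sections~\ref{sec:single} and~\ref{sec:two} state the guarantees for one and two timescales, and Section~\ref{sec:concl} concludes. Complete proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Zero-sum polymatrix games.}
There are $n$ players on an undirected graph of maximal degree $d_{\max}$, and player $i$ has a finite action set $S_i$. The payoff matrix $A=(A_{ij})$ has blocks $A_{ij}\in\mathbb R^{S_i\times S_j}$, with $A_{ij}=0$ when $i=j$ or when $i,j$ are not adjacent. Writing $A_i$ for the $i$-th block row, player $i$ earns $\ip{\pi_i}{A_i\pi}$ under the profile $\pi$. The game is zero-sum: $\ip{\pi}{A\pi}=0$ for every profile $\pi$. We put
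\[
c=d_{\max}\|A\|_\infty ,
\]
where $\|A\|_\infty>0$ is the largest absolute entry of $A$. Thus $\|A_i\pi\|_\infty\le c$ for every profile.

\paragraph{Quantal response equilibrium (QRE).}
Fix $\tau>0$. A QRE \citep{mckelvey1995} is a profile with $\ps_i\propto\exp(A_i\ps/\tau)$ for all $i$. One exists by Brouwer's theorem, and it is unique \citep{leonardos2021}. With $\mathcal H$ the Shannon entropy, let
\[
\Gap(\pi)=\max_i\max_{\pi_i'}\Big\{\ip{\pi_i'-\pi_i}{A_i\pi}+\tau\mathcal H(\pi_i')-\tau\mathcal H(\pi_i)\Big\}.
\]
An $\epsilon$-QRE is a profile whose gap is at most $\epsilon$.

\paragraph{Nash equilibrium (NE).}
The same definition with $\tau=0$ gives an $\epsilon$-NE. Since $0\le\mathcal H(\pi_i)\le\log|S_i|$, an $\epsilon/2$-QRE with $\tau=\epsilon/(2\max_i\log|S_i|)$ is an $\epsilon$-NE.

\section{Performance guarantees of single-timescale OMWU}\label{sec:single}

The algorithm starts from the uniform profile $\pi^{(0)}=\bpi^{(0)}$. In round $t\ge0$, player $i$ experiences a delay $\gamma_i^{(t)}\ge0$ and receives the payoff vector of round $\kappa_i(t)=\max\{t-\gamma_i^{(t)},0\}$. It then sets
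\begin{equation}\label{eq:alg}
\begin{aligned}
\pi_i^{(t)}&\propto\big(\pi_i^{(t-1)}\big)^{1-\eta\tau}\exp\big(\eta A_i\bpi^{(\kappa_i(t))}\big) &&(t\ge1),\\
\bpi_i^{(t+1)}&\propto\big(\pi_i^{(t)}\big)^{1-\bareta\tau}\exp\big(\bareta A_i\bpi^{(\kappa_i(t))}\big) &&(t\ge0).
\end{aligned}
\end{equation}
Single-timescale OMWU is the choice $\bareta=\eta$. Throughout, we write
\[
\rho=1-\eta\tau,\qquad D=\KL{\ps}{\pi^{(0)}}\le\sum\nolimits_i\log|S_i|.
\]

\subsection{Performance guarantees without delays}

\begin{theorem}[No delays]\label{thm:none}
Let all delays be zero, and let $0<\bareta=\eta\le\min\{\frac1{2\tau},\frac1{4c}\}$. For every $T\ge0$,
\[
\max\Big\{\KL{\ps}{\pi^{(T)}},\,\tfrac12\KL{\ps}{\bpi^{(T)}}\Big\}\le\rho^TD,\qquad
\Gap(\bpi^{(T)})\le\Big(\frac1\eta+\frac{2c^2}\tau\Big)\rho^TD.
\]
\end{theorem}

This is Theorem~1 of \citet{ao2023}, with both bounds on $\bpi^{(T)}$ improved by a factor $\rho$.

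\subsection{Performance guarantees under random delays}

\begin{assumption}[Random delays]\label{as:random}
The delays are independent, and $\E\big[\gamma_i^{(t)}\mathbf 1\{\gamma_i^{(t)}\ge\ell\}\big]\le E(\ell)$ for all $i,t,\ell$. Moreover, $L=\sum_{\ell\ge0}\zeta^\ell E(\ell)<\infty$ for some $\zeta>1$.
\end{assumption}

\citet{ao2023} write this condition with a conditional expectation but compute with the truncated one. The truncated expectation is the smaller of the two, so both readings are covered.

\begin{theorem}[Random delays]\label{thm:random}
Under Assumption~\ref{as:random}, let $\tau\le c$ and $0<\bareta=\eta\le\min\{\frac{\tau}{24c^2(L+1)},\frac{\zeta-1}{\tau\zeta}\}$. For every $T\ge1$,
\[
\max\Big\{\E\,\KL{\ps}{\pi^{(T)}},\,\tfrac12\E\,\KL{\ps}{\bpi^{(T)}}\Big\}\le\rho^TD,\qquad
\E\,\Gap(\bpi^{(T)})\le\frac4{3\eta}\rho^TD.
\]
\end{theorem}

This is their Theorem~2, with a gap bound three times smaller and without the condition $\tau<1$. For delays bounded by $\gamma$, one can take $\zeta=1+1/(\gamma+1)$ and $L\le3(\gamma+1)^2$.

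\section{Performance guarantees of two-timescale OMWU}\label{sec:two}

Now let the delays be at most $\gamma$, and put $m=\gamma+1$. Two-timescale OMWU is \eqref{eq:alg} with
\begin{equation}\label{eq:two}
1-\bareta\tau=\rho^m,\qquad\text{that is,}\qquad\bareta=\eta\sum\nolimits_{l=0}^{\gamma}\rho^l.
\end{equation}

\subsection{Performance guarantees under constant delays}

\begin{theorem}[Constant delays]\label{thm:fixed}
Let all delays equal $\gamma$, let $0<\eta\le\min\{\frac1{2\tau m},\frac1{4cm^2}\}$, and let $\bareta$ be given by \eqref{eq:two}. Put $B=\rho^\gamma D+n(\eta\gamma c)^2$. For every $T\ge1$,
\[
\max\Big\{\KL{\ps}{\pi^{(T+\gamma)}},\,\tfrac12\KL{\ps}{\bpi^{(T)}}\Big\}\le\rho^TB,\qquad
\Gap(\bpi^{(T)})\le\max\Big\{\frac1\eta,\frac{2c^2}\tau\Big\}\rho^TB.
\]
\end{theorem}

\begin{remark}\label{rem:fix}
After a shift of the index, Theorem~5 of \citet{ao2023} assumes $\eta\le1/(5cm^2)$ and has $\rho^\gamma D+1$ in place of $B$. In that range $B\le\rho^\gamma D+n/400$, so Theorem~\ref{thm:fixed} implies the printed statement whenever $n\le400$ or $\gamma=0$. For large $n$ the printed statement is false, as Appendix~\ref{app:counter} shows. The proof of their Lemma~6 bounds the $\ell_1$ distance between two profiles by $2$ instead of $2n$. Restoring this factor gives $\rho^\gamma D+n$, which Theorem~\ref{thm:fixed} improves for every $n$. Their iteration complexities are unaffected.
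\end{remark}

\subsection{Performance guarantees with permuted bounded delays}

\begin{assumption}[Permuted bounded delays]\label{as:perm}
All delays are at most $\gamma$. For each player $i$ and each $s\ge1$, there is exactly one round $\nu_i(s)$ with $\kappa_i(\nu_i(s))=s$.
\end{assumption}

This combines Assumptions 3 and 4 of \citet{ao2023}. The payoff of round $0$ may be received repeatedly. The delays may differ between players and may be chosen adversarially.

\begin{theorem}[Permuted delays]\label{thm:perm}
Under Assumption~\ref{as:perm}, let $0<\eta\le\min\{\frac1{2\tau m},\frac1{28cm^{5/2}}\}$, and let $\bareta$ be given by \eqref{eq:two}. Put $B=D+n/10$. For every $T\ge1$,
\[
\max\Big\{\KL{\ps}{\pi^{(T+\gamma)}},\,\KL{\ps}{\bpi^{(T)}}\Big\}\le3\rho^TB,\qquad
\Gap(\bpi^{(T)})\le\Big(\frac4{3\eta}+\frac{3c^2}\tau\Big)\rho^TB.
\]
\end{theorem}

Summing over $T$ gives averaged bounds of the earlier form. A little more care recovers their constants as well.

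\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:perm}, let $Q=(D+n)/(\eta\tau)$ and $K=\max\{\frac{3c^2}{2\tau},\tau\}$. Then
\[
\sum_{t>2\gamma}\KL{\ps}{\pi^{(t)}}\le Q,\qquad
\sum_{t\ge1}\KL{\ps}{\bpi^{(t)}}\le3Q,\qquad
\sum_{t\ge1}\Gap(\bpi^{(t)})\le KQ.
\]
\end{corollary}

Truncating the sums and dividing by $T-2\gamma$ gives Theorem~6 of \citet{ao2023}, without its terms in $n\gamma\max_i\log|S_i|$. (The initial divergence in that statement carries a stray player index; its proof shows that it stands for $D$.)

\section{Conclusion}\label{sec:concl}
The convergence theory of entropy-regularized OMWU under delays reduces to one inequality and a choice of reference sequence. This also gives linear last-iterate convergence under permuted feedback. Two questions remain:
\begin{itemize}
\item What are the best exponents of $m$ in Theorems~\ref{thm:fixed} and~\ref{thm:perm}?
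\item Does a complexity of order $\tau^{-1}\log\epsilon^{-1}$ persist when payoffs can be lost or duplicated?
\end{itemize}

\appendix

\section{Proof for single-timescale OMWU (Section~\ref{sec:single})}

We first set up the coordinates and the two lemmas shared by all four theorems. The lemmas are proved in Appendix~\ref{app:aux}. For a vector $w$, define a profile $\sigma(w)$ and a potential $\Phi(w)$ by
\[
\sigma(w)_i(k)\propto\ps_i(k)e^{w_i(k)},\qquad\Phi(w)=\KL{\ps}{\sigma(w)}.
\]

\begin{lemma}\label{lem:basic}
Let $p,q$ be profiles and let $v,w$ be vectors.
\begin{itemize}
\item[(a)] $\ip{p-q}{A(p-q)}=0$ and $\|Av\|_*\le c\|v\|$.
\item[(b)] $\|p-q\|^2\le2\KL pq$ and $\KL{\sigma(w)}{\sigma(w+v)}\le\frac12\|v\|_*^2$.
\item[(c)] $\KL p{\sigma(w)}=\KL p\ps+\Phi(w)-\ip{p-\ps}w$, and this is a convex function of $w$.
\item[(d)] $\Phi(w+v)=\Phi(w)+\ip{\sigma(w)-\ps}v+\KL{\sigma(w)}{\sigma(w+v)}\le2\Phi(w)+\|v\|_*^2$.
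\item[(e)] $\Gap(p)\le\tau\KL p\ps+\frac{c^2}{2\tau}\|p-\ps\|^2$.
\end{itemize}
Parts (b) and (c) also hold for each player separately.
\end{lemma}

Write $p_t=\bpi^{(t)}$, with $p_t=p_0$ for $t<0$, and put
\[
z_t=p_t-\ps,\qquad\Delta_t=p_t-p_{t-1},\qquad R_t=\KL{p_t}\ps,\qquad g_{i,t}=A_iz_{\kappa_i(t)}.
\]
Since $\sigma(w)_i\propto\exp(A_i\ps/\tau+w_i)$, the updates \eqref{eq:alg} say that $\pi^{(t)}=\sigma(\theta_t)$ and $p_t=\sigma(y_t)$, where
\begin{equation}\label{eq:logit}
\theta_0=y_0=-A\ps/\tau,\qquad\theta_t=\rho\theta_{t-1}+\eta g_t,\qquad y_{t+1}=(1-\bareta\tau)\theta_t+\bareta g_t.
\end{equation}
The divergences to be bounded are therefore $\Phi(\theta_t)$ and $\Phi(y_t)$. For a horizon $T$, define the discounted sum and the discounted movement
\[
\ds{x_t}=\sum_{t=1}^T\rho^{T-t}x_t,\qquad M=\ds{\|\Delta_t\|^2}.
\]

\begin{lemma}[Key inequality]\label{lem:key}
Let $w_t$ and $f_t$ be any sequences with $w_t=\rho w_{t-1}+\eta(Az_t+f_t)$ for $t\ge1$. Put $a_t=\KL{p_t}{\sigma(w_{t-1})}$ and $b_t=\KL{p_t}{\sigma(w_t)}$. For all $T\ge0$ and $\mu\in[0,1]$,
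\begin{equation}\label{eq:key}
\Phi(w_T)+\eta\tau\ds{R_t}+\frac{\mu\rho}4M\le\rho^T\big(\Phi(w_0)+b_0\big)+\ds{(1+\mu)b_t-(1-\mu)\rho a_t+\eta\ip{z_t}{f_t}}.
\end{equation}
\end{lemma}

We call $w_t$ the reference sequence. For Theorems~\ref{thm:none}--\ref{thm:fixed} we take $\mu=1$ and $e_t=w_t-y_t$. Lemma~\ref{lem:basic}(b) gives $2b_t\le\|e_t\|_*^2$, so \eqref{eq:key} yields, for $T\ge1$,
\begin{equation}\label{eq:key1}
\Phi(w_T)+\|e_T\|_*^2+\eta\tau\ds{R_t}\le\rho^T\big(\Phi(w_0)+b_0\big)+\ds{2\|e_t\|_*^2+\eta\ip{z_t}{f_t}}-\frac\rho4M.
\end{equation}
The left side controls all the quantities of interest, because Lemma~\ref{lem:basic}(b,d,e) gives
\begin{equation}\label{eq:finish}
\tfrac12\Phi(y_T)\le\Phi(w_T)+\|e_T\|_*^2,\qquad\Gap(p_T)\le\tau R_T+\frac{c^2}\tau\Phi(y_T).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:none}}
Take $w_t=\theta_t$, so that $f_t=0$ and $b_0=0$. By \eqref{eq:logit}, $e_t=\eta A\Delta_t$. Hence $2\ds{\|e_t\|_*^2}\le2\eta^2c^2M\le M/8\le\rho M/4$, and \eqref{eq:key1} gives
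\[
\Phi(\theta_T)+\|e_T\|_*^2+\eta\tau R_T\le\rho^TD.
\]
With \eqref{eq:finish}, this proves the theorem for $T\ge1$. At $T=0$ the divergence bounds are trivial, and the gap bound is checked in Appendix~\ref{app:zero}.\qed

\subsection{Proof of Theorem~\ref{thm:random}}
Take $w_t=\theta_t$ again. Now $b_0=0$, $f_0=0$, and
\[
f_{i,t}=g_{i,t}-A_iz_t=-\sum_{\ell=1}^{\gamma_i^{(t)}}A_i\Delta_{t+1-\ell},\qquad e_t=\eta(g_t-g_{t-1})=\eta(f_t-f_{t-1}+A\Delta_t).
\]

\paragraph{Step 1: bounding $f_t$ and $e_t$.}
The delay $\gamma_i^{(t)}$ is independent of $p_0,\dots,p_t$. Cauchy--Schwarz and Lemma~\ref{lem:basic}(a) therefore give
\[
\E\|f_t\|_*^2\le\sum_i\sum_{\ell\ge1}\E\big[\gamma_i^{(t)}\mathbf 1\{\gamma_i^{(t)}\ge\ell\}\big]\,\E\|A_i\Delta_{t+1-\ell}\|_\infty^2\le c^2\sum_{\ell\ge1}E(\ell)\,\E\|\Delta_{t+1-\ell}\|^2.
\]
Delaying a nonnegative sequence that vanishes for $t\le0$ by $j$ steps multiplies its discounted sum by at most $\rho^{-j}$. The bound on $\eta$ gives $\rho^{-1}\le\zeta$, so
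\[
\E\,\ds{\|f_t\|_*^2}\le\rho c^2L\,\E M,\qquad\E\,\ds{\|e_t\|_*^2}\le3\eta^2c^2(2L+1)\,\E M\le\tfrac1{96}\E M.
\]
The last step uses $\eta c\le1/(24(L+1))$, which holds because $\tau\le c$.

\paragraph{Step 2: applying the key inequality.}
By Young's inequality and Lemma~\ref{lem:basic}(b),
\begin{equation}\label{eq:young}
\eta\ip{z_t}{f_t}\le\frac{\eta\tau}8\|z_t\|^2+\frac{2\eta}\tau\|f_t\|_*^2\le\frac{\eta\tau}4R_t+\frac{2\eta}\tau\|f_t\|_*^2.
\end{equation}
Since $2\eta c^2L/\tau\le\frac1{12}$ and $\frac2{96}+\frac1{12}\le\frac18\le\frac\rho4$, taking expectations in \eqref{eq:key1} gives
\[
\E\big[\Phi(\theta_T)+\|e_T\|_*^2+\tfrac34\eta\tau R_T\big]\le\rho^TD.
\]
The theorem follows from \eqref{eq:finish} and $2c^2/\tau\le4/(3\eta)$.\qed

\section{Proof for two-timescale OMWU (Section~\ref{sec:two})}

Throughout this section $\eta\tau\le1/(2m)$, so $\rho^m\ge1/2$. Also $\bareta\le\eta m$. The following counting lemma is proved in Appendix~\ref{app:aux}.

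\begin{lemma}\label{lem:window}
Suppose that, for all $i$ and $t\ge1$, the vector $x_{i,t}$ is a linear combination of vectors $A_i(z_s-z_{s'})$ with $t-m\le s,s'\le t$, and that the absolute values of the coefficients sum to at most $\omega$. Then $\ds{\|x_t\|_*^2}\le2\rho(\omega mc)^2M$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:fixed}}
Here $g_t=Az_{t-\gamma}$. Take $w_t=\theta_{t+\gamma}$, so that $f_t=0$.

\paragraph{Bounding $e_t$.}
Expand $w_t$ and $y_t$ from $\theta_{t-1}$ using \eqref{eq:logit} and \eqref{eq:two}. The terms $\rho^m\theta_{t-1}$ cancel, and
\[
e_t=\eta\sum_{l=0}^\gamma\rho^lA(z_{t-l}-z_{t-m}).
\]
Lemma~\ref{lem:window} with $\omega=\eta m$ gives $2\ds{\|e_t\|_*^2}\le4\rho(\eta m^2c)^2M\le\rho M/4$. By \eqref{eq:key1},
\[
\Phi(w_T)+\|e_T\|_*^2+\eta\tau R_T\le\rho^T\big(\Phi(w_0)+b_0\big).
\]

\paragraph{Bounding the initial term.}
We have $w_0=\rho^\gamma\theta_0+\frac{1-\rho^\gamma}\tau Az_0=\theta_0+\frac{1-\rho^\gamma}\tau A\pi^{(0)}$. The second form and Lemma~\ref{lem:basic}(b) give $2b_0\le n(\eta\gamma c)^2$. The first form and Lemma~\ref{lem:basic}(a,c) give $\ip{z_0}{w_0}=\rho^\gamma\ip{z_0}{\theta_0}=\rho^\gamma(R_0+D)$. Using (c) once more,
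\begin{equation}\label{eq:init}
\Phi(w_0)=\rho^\gamma D+b_0-(1-\rho^\gamma)R_0.
\end{equation}
Thus $\Phi(w_0)+b_0\le B$, and \eqref{eq:finish} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:perm}}

\paragraph{Step 1: the reference sequence.}
For $t\ge0$, let $O_{i,t}=\{l>t:\kappa_i(l)\le t\}$. These are the arrival times of the payoffs still in transit after round $t$, and they lie in $\{t+1,\dots,t+\gamma\}$. For $t\ge1$,
\begin{equation}\label{eq:queue}
O_{i,t-1}\sqcup\{\nu_i(t)\}=\{l\ge t:\kappa_i(l)\le t\}=O_{i,t}\sqcup\{t\}.
\end{equation}
Hence $|O_{i,t}|=k_i\le\gamma$ does not depend on $t$. For the rest of this step we fix $i$ and drop it from the notation, writing $Az_t$ for $A_iz_t$. Let $\beta=\eta/(1+k\eta\tau)$, and credit the player with the payoffs in transit:
\begin{equation}\label{eq:ref}
w_t=\theta_t+\beta\sum_{l\in O_t}(g_l-\tau\theta_t)=\frac\beta\eta\Big(\theta_t+\eta\sum_{l\in O_t}g_l\Big).
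\end{equation}
For $t\ge1$, put
\[
r_t=Az_t-\tau\theta_{t-1},\qquad h_t=\beta\sum_{l\in O_{t-1}}(g_l-Az_t),\qquad e_t=h_t-\bareta(g_{t-1}-Az_t).
\]
Then
\[
w_{t-1}=\theta_{t-1}+k\beta r_t+h_t,\qquad w_t=w_{t-1}+\beta r_t,\qquad y_t+e_t=w_{t-1}+(\bareta-k\beta)r_t.
\]
The first identity is the first form of \eqref{eq:ref}. The second follows from the other form, with \eqref{eq:queue} and $g_{\nu(t)}=Az_t$. The third follows from the first and \eqref{eq:logit}. They imply
\begin{equation}\label{eq:interp}
w_t=\rho w_{t-1}+\eta(Az_t+\tau h_t),\qquad w_t=(1-\lambda)w_{t-1}+\lambda(y_t+e_t),\qquad\lambda=\frac\beta{\bareta-k\beta}.
\end{equation}
We claim that $1/m\le\lambda\le1$. Since $\rho^k(1+k\eta\tau)\le\rho^k(1+\eta\tau)^k\le1$, we have
\[
1-(k+1)\beta\tau=\frac\rho{1+k\eta\tau}\ge\rho^{k+1}\ge1-\bareta\tau .
\]
So $\bareta-k\beta\ge\beta$, that is, $0<\lambda\le1$. Also $1/\lambda=\bareta/\eta-k(1-\bareta\tau)\le m$.

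\paragraph{Step 2: applying the key inequality.}
By \eqref{eq:interp}, Lemma~\ref{lem:key} applies with $f_t=\tau h_t$. Using Lemma~\ref{lem:basic}(b) and convexity for each player, the interpolation in \eqref{eq:interp} gives
\[
b_t\le(1-1/m)a_t+\tfrac12\|e_t\|_*^2.
\]
Take $\mu=1/(8m)$. Then $(1-\mu)\rho-(1+\mu)(1-1/m)\ge(1-\frac5{8m})-(1-\frac7{8m})\ge\eta\tau/2$. So \eqref{eq:key}, \eqref{eq:young} and $2\eta\tau\le1$ give
\[
\Phi(w_T)+\eta\tau\ds{\tfrac34R_t+\tfrac12a_t}+\frac{\rho M}{32m}\le\rho^T\big(\Phi(w_0)+b_0\big)+\ds{\|e_t\|_*^2+\|h_t\|_*^2}.
\]
Lemma~\ref{lem:window} applies to $e_t$ with $\omega=2\eta m$ and to $h_t$ with $\omega=\eta m$. The last sum is therefore at most $10\rho(\eta m^2c)^2M\le\rho M/(32m)$.

For the initial term, $w_{i,0}-\theta_{i,0}=k_i\beta_iA_i\pi^{(0)}$ has sup-norm at most $\eta\gamma c\le1/28$. By Lemma~\ref{lem:basic}(b,d),
\[
\Phi(w_0)+b_0=D+\ip{z_0}{w_0-\theta_0}+2b_0\le D+\frac{2n}{28}+\frac n{28^2}\le B.
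\]
We conclude that, for all $T\ge0$,
\begin{equation}\label{eq:perm}
\Phi(w_T)+\eta\tau\ds{\tfrac34R_t+\tfrac12a_t}\le\rho^TB.
\end{equation}

\paragraph{Step 3: returning to the iterates.}
Fix $t\ge0$, and let $x$ be either $y_{t+1}$ or $\theta_{t+m}$. By \eqref{eq:logit}, $x_i-\rho^m\theta_{i,t}$ is a nonnegative combination of payoffs $g_{i,l}$ with total weight $\bareta$. Eliminating $\theta_{i,t}$ through \eqref{eq:ref} gives
\[
x_i=\alpha_i(w_{i,t}+v_{i,t}),\qquad\alpha_i=\rho^m(1+k_i\eta\tau)\in[\tfrac12,\rho].
\]
Here $v_{i,t}$ is a combination of vectors $A_iz_s$, $s\in I_t$, whose absolute coefficients sum to at most $2\bareta+k_i\beta_i\le3\eta m$. The set $I_t$ consists of the nonnegative integers in $[t-\gamma,t]$ if $x=y_{t+1}$, and of those in $[t-\gamma+1,t+m]$ if $x=\theta_{t+m}$. By convexity for each player, $\Phi(0)=0$ and Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:back}
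\Phi(x)\le\rho\,\Phi(w_t+v_t),\qquad\|v_t\|_*^2\le9(\eta mc)^2\sum_{s\in I_t}\|z_s\|^2\le\frac1{80m}\sum_{s\in I_t}\|z_s\|^2.
\end{equation}
Suppose that $\Phi(y_s)\le3\rho^sB$ for all $s\in I_t$. Then $\|z_s\|^2\le6\rho^{t-\gamma}B\le12\rho^tB$ for these at most $2m$ indices. Lemma~\ref{lem:basic}(d) and \eqref{eq:perm} now give
\[
\Phi(x)\le\rho\big(2\rho^tB+\tfrac{24}{80}\rho^tB\big)\le3\rho^{t+1}B.
\]
With $x=y_{t+1}$, this proves $\Phi(y_t)\le3\rho^tB$ for all $t$ by induction from $\Phi(y_0)=D$. With $x=\theta_{t+m}$ and $T=t+1$, it then gives $\Phi(\theta_{T+\gamma})\le3\rho^TB$. The gap bound follows from the second inequality in \eqref{eq:finish}, because \eqref{eq:perm} gives $\tau R_T\le\frac4{3\eta}\rho^TB$.\qed

\subsection{Proof of Corollary~\ref{cor}}
The second bound follows by summing Theorem~\ref{thm:perm}. For the other two, sum \eqref{eq:perm} over $T\ge0$:
\begin{equation}\label{eq:summed}
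\sum_{t\ge0}\Phi(w_t)+\sum_{t\ge1}\big(\tfrac34R_t+\tfrac12a_t\big)\le\frac B{\eta\tau}\le Q.
\end{equation}

\paragraph{Bounding $\KL{\ps}{\pi^{(t)}}$.}
Apply \eqref{eq:back} with $x=\theta_{t+m}$ and $t\ge\gamma$. Passing through $p_{t+1}$ shows that $\|\sigma(w_t)-\ps\|^2\le4(a_{t+1}+R_{t+1})$. By Lemma~\ref{lem:basic}(b,d) and Young's inequality,
\[
\Phi(\theta_{t+m})\le\Phi(w_t)+\tfrac1{16}\|\sigma(w_t)-\ps\|^2+\tfrac92\|v_t\|_*^2\le\Phi(w_t)+\tfrac14(a_{t+1}+R_{t+1})+\tfrac92\|v_t\|_*^2.
\]
These sets $I_t$ exclude $0$, and each $s$ lies in at most $2m$ of them. Hence $\sum_{t\ge\gamma}\|v_t\|_*^2\le\frac1{20}\sum_{s\ge1}R_s$. Since $\frac14+\frac9{40}<\frac34$, \eqref{eq:summed} gives $\sum_{t\ge\gamma}\Phi(\theta_{t+m})\le Q$.

\paragraph{Bounding the QRE gap.}
Lemma~\ref{lem:basic}(b,e) gives $\Gap(p_t)\le(\tau+c^2/\tau)R_t$. It also gives $D\le\frac12\|\theta_0\|_*^2\le nc^2/(2\tau^2)$, so $\tau D\le Kn/3$. By \eqref{eq:summed},
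\[
\eta\tau\sum_{t\ge1}\Gap(p_t)\le\frac43\Big(\tau+\frac{c^2}\tau\Big)\Big(D+\frac n{10}\Big)\le\frac43K\Big(\frac n3+\frac{2D}3+\frac n6\Big)\le K(D+n).
\]
This is the third bound.\qed

\section{Proof of auxiliary results}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:basic}}
(a) Let $z=p-q$. The polynomial $s\mapsto\ip{q+sz}{A(q+sz)}$ vanishes on $[0,1]$, so its quadratic coefficient $\ip z{Az}$ is zero. For the norm bound, sum $\|A_iv\|_\infty^2\le d_{\max}\|A\|_\infty^2\sum_{j\sim i}\|v_j\|_1^2$ over $i$, where $j\sim i$ denotes adjacency.

(b) The first bound is Pinsker's inequality. For the second, the $i$-th term of the divergence is $\log\E e^{X-\E X}$, where $X=v_i(k)$ and $k$ is drawn from $\sigma(w)_i$. Hoeffding's lemma \citep{hoeffding1963} states that $\log\E e^{X-\E X}\le a^2/2$ whenever $|X|\le a$.

(c) By definition, $\KL p{\sigma(w)}=\KL p\ps-\ip pw+\sum_i\log\ip{\ps_i}{e^{w_i}}$, which is convex in $w$. Subtract the case $p=\ps$.

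(d) Apply (c) with $p=\sigma(w)$, at $w+v$ and at $w$, and subtract. By (b), the last two terms of the identity sum to at most $\sqrt{2\Phi(w)}\,\|v\|_*+\frac12\|v\|_*^2\le\Phi(w)+\|v\|_*^2$.

(e) Let $z=p-\ps$ and $q=\sigma(Az/\tau)$, so that $q_i\propto\exp(A_ip/\tau)$. As a function of $\pi_i'$, the regularized payoff $\ip{\pi_i'}{A_ip}+\tau\mathcal H(\pi_i')$ is a constant minus $\tau\KL{\pi_i'}{q_i}$. Player $i$ can therefore gain exactly $\tau\KL{p_i}{q_i}$. By (a) and (c), these gains sum to $\tau\KL p\ps+\tau\Phi(Az/\tau)$. Finally, $\Phi(Az/\tau)\le c^2\|z\|^2/(2\tau^2)$ by (b) with $w=0$ and (a).\qed

\subsection{Proof of Lemma~\ref{lem:key}}
Pair the recursion with $z_t$. Since $\ip{z_t}{Az_t}=0$, we get $\ip{z_t}{w_t}-\rho\ip{z_t}{w_{t-1}}=\eta\ip{z_t}{f_t}$. By Lemma~\ref{lem:basic}(c), this reads
\begin{equation}\label{eq:step}
\Phi(w_t)-\rho\Phi(w_{t-1})+\eta\tau R_t=b_t-\rho a_t+\eta\ip{z_t}{f_t}.
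\end{equation}
The triangle inequality through $\sigma(w_{t-1})$ and Pinsker's inequality give $\frac14\|\Delta_t\|^2\le a_t+b_{t-1}$. Add $\mu\rho$ times this to \eqref{eq:step} and apply $\Sigma_T$. The $\Phi$ terms telescope, and $\ds{\rho b_{t-1}}\le\ds{b_t}+\rho^Tb_0$.\qed

\subsection{Proof of Lemma~\ref{lem:window}}
By telescoping, $\|x_{i,t}\|_\infty\le\omega\sum_{s=t-\gamma}^t\|A_i\Delta_s\|_\infty$. Cauchy--Schwarz and Lemma~\ref{lem:basic}(a) give $\|x_t\|_*^2\le\omega^2mc^2\sum_{s=t-\gamma}^t\|\Delta_s\|^2$. In the discounted sum, each $s\ge1$ occurs at most $m$ times, each time with weight at most $\rho^{T-s-\gamma}\le2\rho\cdot\rho^{T-s}$.\qed

\subsection{The gap bound of Theorem~\ref{thm:none} at $T=0$}\label{app:zero}
Every entry of $\xi=\log(\pi^{(0)}/\ps)$ is at most $2c/\tau$, and
\[
R_0=\sum_{i,k}\ps_i(k)\int_0^{\xi_i(k)}se^s\,ds,\qquad D=\sum_{i,k}\ps_i(k)\int_0^{\xi_i(k)}(e^s-1)\,ds.
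\]
Both integrands have the sign of $s$, and their ratio is at most $1+\max\{s,0\}$. Hence $\tau R_0\le(\tau+2c)D\le D/\eta$, and Lemma~\ref{lem:basic}(b,e) gives the bound.\qed

\subsection{The counterexample in Remark~\ref{rem:fix}}\label{app:counter}
Take two players with $A_{12}=-A_{21}^\top=\operatorname{diag}(1,2)$, and let $\gamma=2$. With $w_t=\theta_{t+2}$, equations \eqref{eq:init} and \eqref{eq:step} at $t=1$ give
\[
\KL\ps{\pi^{(3)}}-\rho^3D\ge\rho(b_0-a_1)-2\eta\tau(R_0+R_1).
\]
Fix $\eta$ and let $\tau\to0$. Then $\ps$ tends to the unique NE, in which both players use $(2/3,1/3)$, so $R_0$ and $R_1$ stay bounded. Let $q(s)$ be the profile with $q(s)_i\propto\exp(sA_i\pi^{(0)})$. The right side tends to
\[
\KL{q(0)}{q(2\eta)}-\KL{q(3\eta)}{q(2\eta)}=\tfrac3{16}\eta^2+\mathcal O(\eta^3),
\]
because each $A_i\pi^{(0)}$ has variance $1/16$ under the uniform distribution. So $\KL\ps{\pi^{(3)}}-\rho^3D>0$ for some admissible $\eta$ and $\tau$. Taking $N$ disjoint copies of the game leaves $c$ unchanged and multiplies this difference by $N$. No additive term independent of $n$ can bound it.\qed

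\end{document}
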